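\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\der{\partial}
\def\Sol{\operatorname{Sol}}
\def\cF{\mathcal F}
\def\cS{\mathcal S}
\def\cT{\mathcal T}

\begin{document}

\title{Solutions of KZ Equations Modulo $p$ and Lattice Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\mathfrak{sl}_2$ KZ equations over $\F_p$ with values in the singular vectors of weight $n-2l$ in the $n$-th tensor power of the two-dimensional representation. Their complex solutions are $l$-dimensional integrals. For every parameter $\kappa\in\F_p^\times$ we construct independent polynomial solutions labeled by lattice paths. In general they are not $p$-hypergeometric. If $\kappa$ is an integer $q\ge2$, $n-2l\ge q-1$, and $p\equiv1\pmod q$ is large, we prove that they form a basis of the space of all solutions. This determines the dimension of that space for integrals of any dimension $l$.
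\end{abstract}

\maketitle

\noindent{\small {\it Key words}: KZ equations, reduction to characteristic $p$, Jack polynomials, Virasoro singular vectors}

{\small\tableofcontents}

\section{Introduction}

Over $\mathbb C$, the Knizhnik--Zamolodchikov (KZ) equations \cite{KZ} are solved by multidimensional hypergeometric integrals \cite{SV1}. Schechtman and Varchenko \cite{SV2} noticed that the same integrands give polynomial solutions over $\F_p$, if integration is replaced by taking the coefficient of a monomial $t_1^{m_1p-1}\cdots t_l^{m_lp-1}$. These solutions are called {\it arithmetic} or {\it $p$-hypergeometric}. The basic problem is to find all solutions over $\F_p$ and to count them.

For one-dimensional integrals the problem is solved. Slinkin and Varchenko \cite{SlV} counted the $p$-hypergeometric solutions. Varchenko and Vologodsky \cite{VV} proved, for the tensor powers considered here and $p\nmid n$, that there are no other solutions as soon as one of these is nonzero. For $l$-dimensional integrals, the number of $p$-hypergeometric solutions was found in \cite{V} for a family of parameters. Belkale, Mukhin, and Varchenko \cite{BMV} considered $\kappa=\pm2$ and showed that for $l=2$ all solutions are $p$-hypergeometric. For $\kappa=2$ and $l=3$ they deduced from the $p$-curvature that other solutions exist, and asked for an effective construction of them.

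Our first main result, Theorem \ref{thmA}, is such a construction for all $\kappa$ and all $l<p$. The integration variables are grouped into clusters, which we call strings. A string of length $k$ can be integrated modulo $p$ when the residue of $-k/\kappa$ is smaller than the residues of $-i/\kappa$ for $0<i<k$. The $p$-hypergeometric solutions use only strings of length one.

Our second main result, Theorem \ref{thmB}, says that there are no further solutions if $\kappa=q\ge2$ is an integer, $p\equiv1\pmod q$, $p>2n+2q$, and $n-2l\ge q-1$. The dimension of the space of all solutions is then the number of nonnegative lattice paths of length $n$ from height $0$ to height $n-2l$, with peaks at heights $\equiv0$ and valleys at heights $\equiv-1\pmod q$. For $n-2l=gq-1$ this number is
\begin{equation}\label{count}
\sum_{\substack{u\ge1,\ b\ge0\\ u+qb=l}}\frac{g}{g+b+u}\binom{g+b+u}{u}\binom{b+u-1}{b}.
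\end{equation}
The term with $b=0$ is the number of independent $p$-hypergeometric solutions, so these span all solutions exactly when $l\le q$. For $\kappa=2$ and $n=2l+1$ there is one $p$-hypergeometric solution, while the dimensions for $l=1,2,\dots$ are $1,1,2,4,8,17,37,\dots$. For parameters outside Theorem \ref{thmB} we obtain only a lower bound on the dimension, and we do not claim that it is sharp.

The proofs carry several ideas from characteristic zero over to $\F_p$. The reduction of the KZ equations to scalar equations is that of \cite{FGPP}; see also \cite{Ka}, and \cite{FV} for the role of Dunkl operators. Rectangular Jack polynomials appear as screening integrals in \cite{MY}. Our strings are modeled on finite-dimensional representations of Cherednik algebras \cite{BEG,CE} (cf.\ \cite{DS} in characteristic $p$), and are named after the strings of \cite{TS}. Leading terms of solutions were used in \cite{V}. The upper bound rests on the Virasoro singular vectors of \cite{BSA,BDIZ}.

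In Section \ref{s2} we state the theorems and pass to scalar equations. Section \ref{s3} introduces cycles modulo $p$, and Section \ref{s4} proves Theorem \ref{thmA}. In Section \ref{s5} we find an obstruction to the existence of a solution with a given leading term. Theorem \ref{thmB} is proved in Section \ref{s6}.

\section{KZ equations}\label{s2}

\subsection{Description of equations}
Fix an odd prime $p$, an element $\kappa\in\F_p^\times$, and integers $n\ge2l\ge2$ with $l<p$. Put $\mu=n-2l$ and $c=1/\kappa$. Let $a\in\{1,\dots,p-1\}$ be the integer with $a\equiv-c$. Write $z=(z_1,\dots,z_n)$, $\der_i=\der/\der z_i$, and $z^J=\prod_{j\in J}z_j$.

The KZ equations are the following equations on a vector $I=(I_J)$, where $J$ runs over the $l$-element subsets of $\{1,\dots,n\}$ and $I_J\in\F_p(z)$:
\begin{equation}\label{KZ}
\der_iI_J=c\sum_{j\ne i}\frac{I_{(ij)J}-I_J}{z_i-z_j},\qquad
\sum_{j\notin J'}I_{J'\cup j}=0\quad(|J'|=l-1).
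\end{equation}
Here $(ij)$ is a transposition. The second group of equations says that $I$ is a singular vector of weight $\mu$. The solutions form a vector space $\Sol$ over $\F_p(z^p)=\F_p(z_1^p,\dots,z_n^p)$. All dimensions are taken over this field.

Let $\Delta(t)=\prod_{r<r'}(t_r-t_{r'})$, and let $M\equiv2c$ be a positive integer. The $p$-hypergeometric solutions have as components the coefficients of $\prod_r t_r^{m_rp-1}$ in
\begin{equation}\label{hyp}
\Delta(t)^{M}\prod_{r,i}(t_r-z_i)^a\ \operatorname{Sym}_t\prod_{r=1}^l\frac1{t_r-z_{j_r}},\qquad J=\{j_1,\dots,j_l\}.
\end{equation}

\subsection{Lattice paths and main theorems}
A {\it path} is a sequence of nonnegative integers $\gamma=(\gamma_0,\dots,\gamma_n)$ with $\gamma_0=0$ and $\gamma_j-\gamma_{j-1}=\pm1$. Its {\it peaks} and {\it valleys} are its local maxima and minima with $0<j<n$. A {\it descent} is a maximal sequence of consecutive down steps. For $H\in\Z$ define
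\[
x(H)\in\{1,\dots,p\},\qquad x(H)\equiv1+(H+1)a\pmod p .
\]
A path is {\it regular} if each descent, from height $P$ to height $Q$, satisfies
\begin{enumerate}
\item[(R1)] $x(P)<x(H)$ for $Q\le H<P$;
\item[(R2)] $x(H)<x(Q)$ for $Q<H\le P$.
\end{enumerate}
For a descent that ends the path, we replace (R2) by the weaker condition $x(H)<p$ for $Q<H\le P$.

\begin{thm}\label{thmA}
To each regular path $\gamma$ with $\gamma_n=\mu$, the construction of Section \ref{s4} assigns a polynomial solution $I^\gamma$ of \eqref{KZ}. These solutions are linearly independent over $\F_p(z^p)$.
\end{thm}

A path is {\it $q$-admissible} if its peaks have heights $\equiv0\pmod q$ and its valleys have heights $\equiv-1\pmod q$.

\begin{thm}\label{thmB}
Let $\kappa=q\ge2$ be an integer. Assume that $p\equiv1\pmod q$, $p>2n+2q$, and $\mu\ge q-1$. Then the $q$-admissible paths with $\gamma_n=\mu$ are regular, and the corresponding solutions $I^\gamma$ form a basis of $\Sol$.
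\end{thm}

\begin{cor}\label{corC}
Assume in addition that $\mu=gq-1$. Then $\dim\Sol$ is given by \eqref{count}, and the $p$-hypergeometric solutions span $\Sol$ if and only if $l\le q$.
\end{cor}

\subsection{Scalar equations}
For $H\equiv n\pmod 2$ put $d(n,H)=k(1+a(n-k+1))$, where $k=(n-H)/2$. Let $\cT(n,H)$ be the space of $F\in\F_p(z)$ such that, for all $i$,
\begin{equation}\label{scalar}
\der_i^2F+c\sum_{j\ne i}\frac{\der_iF-\der_jF}{z_i-z_j}=0,\qquad
\sum_j\der_jF=0,\qquad\sum_jz_j\der_jF=d(n,H)F .
\end{equation}
For any $F$ define $F_\emptyset=F$ and, for $j>\max J$,
\begin{equation}\label{FJ}
F_{J\cup j}=\der_jF_J+c\sum_{i\in J}\frac{F_J-F_{J\cup j\setminus i}}{z_j-z_i}.
\end{equation}
Recall the commuting Dunkl operators $D_i=\der_i+c\sum_{j\ne i}(z_i-z_j)^{-1}(1-(ij))$. If $F$ is symmetric, then $F_J=\prod_{j\in J}D_j\,F$, and the first equation in \eqref{scalar} reads $D_i^2F=0$.

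\begin{lem}\label{red}
{\rm(i)} Let $F\in\cT(n,\mu)$ be symmetric, with $F_J=0$ for $|J|=l+1$. Then $(F_J)_{|J|=l}\in\Sol$.

{\rm(ii)} Assume that $\kappa\not\equiv\mu+2,\dots,\mu+l+1$. Then $I\mapsto F=\sum_Jz^JI_J$ embeds $\Sol$ into $\cT(n,\mu)$, and $F_J=0$ for $|J|>l$.
\end{lem}

\begin{proof}
(i) For $|J|=l$ we have $D_iF_J=0$ for all $i$, and $(ij)F_J=F_{(ij)J}$. This gives the differential equations in \eqref{KZ}. The linear equations follow from $\sum_jD_jF=\sum_j\der_jF=0$.

(ii) Put $I(\xi)=\sum_J I_J\xi^J$, and for any subset $J$ let $Y_J$ be the value of $\der^J_\xi I(\xi)$ at $\xi=z$. Then
\[
\sum_{j\notin J}Y_{J\cup j}=0,\qquad\sum_{j\notin J}z_jY_{J\cup j}=(l-|J|)Y_J .
\]
Let $j\notin J$. The value of $\der_\xi^J((ij)-1)I/(z_j-z_i)$ at $\xi=z$ is
\[
Y_{J\cup i}-Y_{J\cup j}+(z_i-z_j)Y_{J\cup\{i,j\}}\quad(i\notin J),\qquad
Y_{J\cup j}+\frac{Y_{J\cup j\setminus i}-Y_J}{z_j-z_i}\quad(i\in J).
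\]
Summing over $i\ne j$ and using \eqref{KZ}, we get
\[
\der_jY_J+c\sum_{i\in J}\frac{Y_J-Y_{J\cup j\setminus i}}{z_j-z_i}=\big(1-c(n-l+1-|J|)\big)Y_{J\cup j}.
\]
Hence $F_J$ is a constant multiple of $Y_J$, and the constant is nonzero for $|J|\le l$. Since $Y_J=I_J$ for $|J|=l$, the map is injective. In the same way,
\[
\der_jY_{\{j\}}=c\sum_{i\ne j}\frac{Y_{\{i\}}-Y_{\{j\}}}{z_j-z_i}.
\]
This formula and the two relations above with $J=\emptyset$ give \eqref{scalar}.
\end{proof}

\subsection{Leading exponents}
For nonzero $F\in\F_p(z)$ let $\nu_n$ be its degree in $z_n$, let $\nu_{n-1}$ be the degree in $z_{n-1}$ of the top coefficient, and so on. We call $\nu\in\Z^n$ the {\it leading exponent} of $F$. We order exponents lexicographically, starting with $\nu_n$.

The field $\F_p(z)$ has the basis $z^r$, $0\le r_i<p$, over $\F_p(z^p)$. Gaussian elimination in this basis gives the following fact:
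\begin{itemize}
\item[$(*)$] the dimension of an $\F_p(z^p)$-subspace of $\F_p(z)$ is the number of classes modulo $p$ of leading exponents of its elements.
\end{itemize}
The same holds for the exponents obtained by taking the lowest term in $z_1$, then in $z_2$, and so on.

For a path $\gamma$ define $\nu(\gamma)\in\F_p^n$ by $\nu_1+\dots+\nu_m=d(m,\gamma_m)$. If $k$ down steps precede the $j$-th step, then
\begin{equation}\label{nu}
\nu_j=ak\quad\text{for an up step},\qquad\nu_j=ak+x(\gamma_{j-1})\quad\text{for a down step}.
\end{equation}

\begin{lem}\label{lead}
Let $F$ have leading exponent $\nu$. Then no $z^JF_J$ has a leading exponent larger than $\nu$. Assume that $\nu\equiv\nu(\gamma)$, and that no down step of $\gamma$ starts at a height $H$ with $x(H)=p$. If $J$ is the set of down steps of $\gamma$, then $z^JF_J$ is nonzero and has leading exponent $\nu$.
\end{lem}

\begin{proof}
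Multiply \eqref{FJ} by $z^{J\cup j}$. For $i<j$ we have $z_j/(z_j-z_i)=1+\text{lower terms}$, while $z_i/(z_j-z_i)$ lowers the exponent. By induction, the first claim holds, and for $J=\{j_1<j_2<\cdots\}$ the coefficient of $z^\nu$ in $z^JF_J$ is that of $F$ multiplied by $\prod_r(\nu_{j_r}-(r-1)a)$. Now use \eqref{nu}.
\end{proof}

\section{Cycles modulo $p$}\label{s3}

\subsection{Definition of cycles}
Consider variables $\tau_1,\dots,\tau_k$ with $k<p$, and put $e=\tau_1\cdots\tau_k$. For $\lambda\in\F_p$ let $\omega_\lambda=e^{\lambda-1}\Delta(\tau)^{2(p-a)}$, with any integer lift of $\lambda$. A {\it $\lambda$-cycle} is a linear functional on symmetric polynomials in $\tau$, supported in a single degree, that vanishes on
\begin{equation}\label{div}
\omega_\lambda^{-1}\sum_i\frac{\der}{\der\tau_i}\big(\omega_\lambda\tau_if_i\big)
\end{equation}
for every $S_k$-equivariant family of polynomials $(f_1,\dots,f_k)$. A {\it two-sided} $\lambda$-cycle is defined in the same way with Laurent polynomials. Put
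\[
G(w)=\prod_i(1-w\tau_i)^a=\sum_rG_rw^r,\qquad F_\phi(z)=\phi\big(G(z_1)\cdots G(z_n)\big).
\]

\begin{prop}\label{cyc}
Let $\phi$ be a $\lambda$-cycle in $l$ variables with $\lambda=-x(\mu+1)$, and let $F=F_\phi$. Then $F\in\cT(n,\mu)$ and $(F_J)_{|J|=l}\in\Sol$.
\end{prop}

\begin{proof}
Let $X=\prod_iG(z_i)$ and $t_r=1/\tau_r$. Up to sign and $p$-th powers, $\omega_\lambda X\,d\tau$ equals $\Phi\,dt$, where $\Phi=\Delta(t)^{2c}\prod_{r,i}(t_r-z_i)^a$. The three operators in \eqref{scalar} take $\Phi$ to
\[
a\sum_r\frac{\der}{\der t_r}\frac{\Phi}{t_r-z_i},\qquad-\sum_r\frac{\der\Phi}{\der t_r},\qquad d(n,\mu)\Phi-\sum_r\frac{\der(t_r\Phi)}{\der t_r}.
\]
In the variables $\tau$ these divergences have the form \eqref{div}. Hence $F\in\cT(n,\mu)$.

Put $w_{r,j}=\tau_r/(1-z_j\tau_r)$, so that $w_{r,i}-w_{r,j}=(z_i-z_j)w_{r,i}w_{r,j}$. By \eqref{FJ} and induction,
\[
X_J=c^{|J|}X\sum_\pi\prod_{j\in J}w_{\pi(j),j},
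\]
where $\pi$ runs over the injections $J\to\{1,\dots,l\}$. Thus $F_J=0$ for $|J|>l$, and Lemma \ref{red}(i) applies.
\end{proof}

\subsection{Operations on cycles}
If $\phi$ is a two-sided $\lambda$-cycle, then $f\mapsto\phi(e^rf)$ is a two-sided $(\lambda+r)$-cycle. We denote it by $\phi e^r$.

Let $\chi$ be a $\lambda$-cycle in $\tau_1,\dots,\tau_k$, and let $\psi$ be a two-sided $(\lambda-2ka)$-cycle in $\tau_{k+1},\dots,\tau_{k+m}$. Define
\[
(\chi*\psi)(f)=(\chi\otimes\psi)(\Xi f),\qquad\Xi=\prod_{i\le k<j}(1-\tau_i/\tau_j)^{2(p-a)}.
\]
Then $\chi*\psi$ is a $\lambda$-cycle, and it is two-sided if $\chi$ is. Indeed, the density $\omega_\lambda$ in $k+m$ variables is the product of $\Xi$ and the densities of $\chi$ and $\psi$. So $\chi$ kills the sum of the terms of \eqref{div} with $i\le k$, and $\psi$ kills the sum of the others.

\subsection{Strings}
For $0<i<p$ let $\rho_i\in\{1,\dots,p-1\}$ be the residue of $ia$.

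\begin{lem}\label{jack}
Let $1\le s\le\min(\rho_1,\dots,\rho_k)$. There is a $((k-1)a-s)$-cycle $\chi_{k,s}$ of degree $ks$ in $k$ variables such that
\[
\chi_{k,s}(G_s^k)=1,\qquad\chi_{k,s}(G_rf)=0\quad\text{for all $r>s$ and all $f$}.
\]
\end{lem}

\begin{proof}
Regard $c$ as a variable, and let $P_\nu$ be the monic Jack polynomials with parameter $1/c$, see \cite[Section VI.10]{M}. Let $\chi(f)$ be the coefficient of $P_{(s^k)}(\tau)=e^s$ in the Jack expansion of $f$. For positive integers $c$, orthogonality shows that $\chi(f)$ is proportional to the constant term of $fe^{-s}\prod_{i\ne j}(1-\tau_i/\tau_j)^c$. So $\chi$ kills the divergences \eqref{div} for the density $e^{-s-c(k-1)-1}\Delta^{2c}$. By rationality in $c$, this holds identically. By the Cauchy identity, after rescaling $\chi$ we have
\begin{equation}\label{cauchy}
\chi\Big(\prod_{i,r}(1-z_i\tau_r)^{-c}\Big)=P_{(s^k)}(z)
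\end{equation}
for any number of variables $z_i$.

By \cite{KS}, the coefficients of $\prod_{j=0}^{s-1}\prod_{i=1}^k(j+ic)\cdot P_{(s^k)}$ lie in $\Z[c^{\pm1}]$. At $c=-a$ the factors $j+ic$ are prime to $p$, since $s\le\rho_i$. As $k<p$, the first $k$ Taylor coefficients of $\prod_r(1-w\tau_r)^{-c}$ generate the symmetric polynomials over the local ring of $\Z[c]$ at $(p,c+a)$. Hence $\chi$ can be specialized at $c=-a$ and reduced modulo $p$.

By \eqref{cauchy}, $\chi(G_{r_1}G_{r_2}\cdots)$ is the coefficient of $z_1^{r_1}z_2^{r_2}\cdots$ in $P_{(s^k)}$. This polynomial has degree $s$ in each variable and contains $(z_1\cdots z_k)^s$ with coefficient $1$. The lemma follows.
\end{proof}

\begin{prop}\label{string}
Assume in addition that $\rho_k<\rho_i$ for all $i<k$. Then $\chi_{k,s}$ extends to a two-sided cycle.
\end{prop}

\begin{proof}
For $k=1$ take a multiple of the coefficient of $\tau^s$. Let $k\ge2$ and $\rho=\rho_k$. In this proof the Dunkl operators act on the variables $\tau$.

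{\it Step 1: an invariant ideal.} Let $U_i$ be the coefficient of $w^\rho$ in $G(w)/(1-w\tau_i)$. Up to a constant, $(U_i)$ is the solution of Proposition \ref{cyc} for $n=k$ and $l=1$, with the coefficient in degree $\rho+1$ as the cycle. Thus $\sum_iU_i=0$ and $D_jU_i=0$ for all $i,j$. It follows that the ideal $\mathfrak b=(U_1,\dots,U_k)$ is stable under the Dunkl operators. Also $U_i$ depends only on the differences $\tau_j-\tau_{j'}$, because it is killed by $\sum_j\der/\der\tau_j$ and has degree $\rho<p$.

{\it Step 2: the zero set of $\mathfrak b$ is the diagonal.} Suppose that a zero has distinct coordinates $u_1,\dots,u_r$ with multiplicities $k_1,\dots,k_r$, where $r\ge2$. After a translation, all $u_i$ are nonzero. Put $E=\prod_i(1-wu_i)^{k_ia-1}$. The equations $U_i=0$ say that the coefficient of $w^N$ in $E$ vanishes for $\rho-r<N\le\rho$. In particular, $\rho\ge r$.

We have $AE'=BE$, where $A=\prod_i(1-wu_i)$ and $\deg B<r$. Let $E_0$ be the part of $E$ of degree at most $\rho-r$. The polynomial $AE_0'-BE_0$ has degree less than $\rho$ and is divisible by $w^\rho$, so it is zero. Hence the order of $E_0$ at $1/u_1$ is congruent to $k_1a-1$. This order is then at least $\rho_{k_1}-1\ge\rho$, which exceeds the degree of $E_0\neq0$. This is a contradiction.

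{\it Step 3: a two-sided cycle.} By Step 2, $\F_p[\tau]/\mathfrak b=L[u]$, where $u=\sum_i\tau_i/k$ and $L$ is an Artinian complete intersection in the differences. Its top degree is $d=(k-1)(\rho-1)$. The top component is one-dimensional. The group $S_k$ acts on it trivially, since the relations and the variables span isomorphic representations. Inverting $e^p$ gives the ring $L[u^{\pm1}]$. On this ring, $D_i$ is the sum of $k^{-1}\der/\der u$ and an operator that lowers the degree in $L$.

Choose an integer $N\equiv(k-1)a-1$, so that $kN-d\equiv-1$. Let $\phi(f)$ be the coefficient of $u^{kN-d}$ in the top component of $f$. Then $\phi$ kills the image of every $D_i$. For $\lambda=1$, expression \eqref{div} equals $\sum_iD_i(\tau_if_i)$. Hence $\phi$ is a two-sided $1$-cycle, and $\phi_s=\phi e^{N-s}$ is a two-sided $((k-1)a-s)$-cycle of degree $ks$. Since $k\rho\ge d$, every element of $L[u^{\pm1}]$ of degree $k\rho$ lies in $L[u]$. So $\phi_\rho$ is nonzero on polynomials. Being $S_k$-invariant, it is nonzero on symmetric polynomials.

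{\it Step 4: uniqueness.} We claim that, for $s\le\rho$, a $((k-1)a-s)$-cycle of degree $ks$ is determined by its value at $e^s$. Let $m_\nu\ne e^s$ be a monomial symmetric polynomial of degree $ks$. Its smallest exponent $s'$ is less than $s$ and has multiplicity $k'<k$. In \eqref{div} take for $f_i$ the product of $\tau_i^{s'}$ and the monomial symmetric polynomial in the other variables with the remaining exponents. The result is
\[
k'\big(s'-s+(k-k')a\big)\,m_\nu+\text{terms lower in the dominance order}.
\]
The coefficient is nonzero, because $0<s-s'\le\rho<\rho_{k-k'}$. The claim follows by induction.

Therefore $\phi_s(e^s)=\phi_\rho(e^\rho)\ne0$, and the restriction of $\phi_s$ to polynomials is a nonzero multiple of $\chi_{k,s}$.
\end{proof}

\section{Construction of solutions}\label{s4}

\subsection{Proof of Theorem \ref{thmA}}
Consider a descent from $P$ to $Q=P-k$, and put $s=x(P)$. Condition (R1) says that $s\le\min(\rho_1,\dots,\rho_k)$. Given (R1), condition (R2) says that $\rho_k<\rho_i$ for $i<k$.

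For a regular path $\gamma$ we define a $(-x(\gamma_n+1))$-cycle $\phi_\gamma$, with one variable for each down step. For the path with no steps, $\phi_\gamma$ is the identity functional on $\F_p$. Otherwise put
\begin{align*}
\phi_\gamma&=\phi_{\gamma'}e^{-a}&&\text{if $\gamma$ is $\gamma'$ followed by an up step},\\
\phi_\gamma&=\chi_{k,x(P)}*(\phi_{\gamma'}e^{-ka})&&\text{if $\gamma$ is $\gamma'$ followed by a descent from $P$ to $P-k$}.
\end{align*}
In both cases all descents of $\gamma'$ satisfy (R2). So $\phi_{\gamma'}$ is two-sided by Proposition \ref{string}, and the operations are defined. Put
\[
F^\gamma=F_{\phi_\gamma},\qquad I^\gamma=(F^\gamma_J)_{|J|=l}.
\]
By Proposition \ref{cyc}, $I^\gamma$ is a polynomial solution.

\begin{lem}\label{leadF}
The polynomial $F^\gamma$ is nonzero, and its leading exponent is congruent to $\nu(\gamma)$.
\end{lem}

\begin{proof}
Let $\gamma'$ have $m$ down steps. In $m$ variables, the top term of $G(w)$ is $\pm e^aw^{am}$. So for an up step the top term of $F^\gamma$ in $z_n$ is $\pm z_n^{am}F^{\gamma'}$.

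For a descent, put $s=x(P)$ and factor $G(w)$ according to the two groups of variables. By Lemma \ref{jack}, $F^\gamma$ has degree at most $s+am$ in each $z_i$. The coefficient of $(z_{n-k+1}\cdots z_n)^{s+am}$ is obtained by taking $G_s$ from the first group and the top term from the second group, $k$ times. Since $G_s^k$ already has degree $ks$, the variables of the first group must be set to zero in $\Xi$ and in the remaining factors. Thus this coefficient is $\pm F^{\gamma'}$. In both cases the exponents agree with \eqref{nu}.
\end{proof}

No down step of a regular path starts at a height with $x(H)=p$. By Lemma \ref{lead}, the largest leading exponent among the components of $(z^JI^\gamma_J)$ is congruent to $\nu(\gamma)$. By \eqref{nu}, two distinct regular paths have different $\nu_j$ at the first step where they differ. Hence the $I^\gamma$ are independent over $\F_p(z^p)$. Theorem \ref{thmA} is proved. \qed

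\subsection{Comparison with $p$-hypergeometric solutions}
The degree count in the next lemma is taken from \cite{V}.

\begin{lem}\label{hypr}
Let $a<p/2$. The span of the $p$-hypergeometric solutions has a basis consisting of the $I^\gamma$ for which all descents of $\gamma$ have length one. Consequently, every other $I^\gamma$ lies outside this span.
\end{lem}

\begin{proof}
If all descents have length one, then $\phi_\gamma$ takes a single coefficient after multiplication by the factors $\Xi$. So $I^\gamma$ is a multiple of a coefficient of \eqref{hyp} with $M=2(p-a)$, and the exponents are $\equiv-1$ by the values of $\lambda$.

Such a path is given by a weakly increasing sequence of $l$ heights $P\in[1,\mu+1]$ with $x(P)\le a$. There are $g=\lfloor(\mu+2)a/p\rfloor$ such heights, hence $\binom{g+l-1}{l}$ such paths.

On the other hand, it is enough to take $M=p-2a$ in \eqref{hyp}, since a larger $M$ multiplies \eqref{hyp} by a $p$-th power. Then \eqref{hyp} is skew-symmetric and has degree at most $(l-1)p+(\mu+2)a-1$ in each $t_r$. So the span has dimension at most $\binom{g+l-1}{l}$.
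\end{proof}

\begin{exmp}
Let $\kappa=2$, $n=7$, $l=3$, and $p>18$. The $2$-admissible paths are $(0,1,2,1,2,1,2,1)$ and $(0,1,2,3,4,3,2,1)$. The first gives the $p$-hypergeometric solution. The second gives
\[
I_{\{i,j,k\}}=D_iD_jD_k\,P_{(s,s,s)}(z_1,\dots,z_7),\qquad s=(p-3)/2,
\]
where $P_{(s,s,s)}$ is the Jack polynomial with parameter $2$. This solution is not $p$-hypergeometric. By Theorem \ref{thmB}, the two solutions form a basis of $\Sol$.
\end{exmp}

\section{Obstructions}\label{s5}

\subsection{BPZ equations}
Put
\[
\delta(x)=\frac{(a+1)^2-x^2}{4a},\qquad\eta=-\frac{3a+2}4,\qquad\sigma(y)=\frac{a+1+y}2 .
\]
For $x\in\F_p$ let $\cS_n(x)=\cS_n(-x)$ be the space of $\cF\in\F_p(z)$ satisfying the equations of \cite{BPZ}, for $i=1,\dots,n$:
\begin{equation}\label{BPZ}
\der_i^2\cF=c\Big[\sum_{j\ne i}\Big(\frac{\eta}{(z_i-z_j)^2}+\frac{\der_j}{z_i-z_j}\Big)+\frac{\delta(x)}{z_i^2}-\frac1{z_i}\sum_{j}\der_j\Big]\cF .
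\end{equation}
Exponents in $\F_p$ are lifted to integers below. If $F\in\cT(n,H)$, then
\begin{equation}\label{two}
\begin{aligned}
\cF&=F\prod_{i<j}(z_j-z_i)^{c/2}&&\text{lies in }\cS_n(x(0)),\\
\cF^\vee&=\cF(z_n^{-1},\dots,z_1^{-1})\prod_iz_i^{-2\eta}&&\text{lies in }\cS_n(x(H)).
\end{aligned}
\end{equation}
The first statement is a direct substitution, with $\delta(x(0))=0$. It also shows that $\cF$ has eigenvalue $\delta(x(H))-n\eta$ for the Euler operator $\sum_j z_j\der_j$. The second is the usual M\"obius covariance. To check it, put $\theta_i=z_i\der_i$. For $\cF\prod_iz_i^\eta$, equation \eqref{BPZ} is given by the operator
\[
\theta_i^2-c\sum_{j\ne i}\Big(\frac{\eta z_iz_j}{(z_i-z_j)^2}+\frac{z_i+z_j}{2(z_i-z_j)}\theta_j\Big)-\text{const},
\]
and the constant is symmetric in $\delta(x(0))$ and $\delta(x(H))$.

The operators $L_{-k}=\sum_{j\ge2}((k-1)\eta z_j^{-k}-z_j^{1-k}\der_j)$, $k\ge1$, satisfy $[L_{-k},L_{-m}]=(m-k)L_{-k-m}$. Equation \eqref{BPZ} with $i=1$ is
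\begin{equation}\label{ode}
(\theta_1-\sigma(x))(\theta_1-\sigma(-x))\cF=c\sum_{k\ge1}z_1^kL_{-k}\cF .
\end{equation}
Expand a nonzero $\cF\in\cS_n(x)$ as $z_1^m\sum_{N\ge0}\cF_Nz_1^N$ with $\cF_0\ne0$. Then $m\equiv\sigma(y)$, where $y=\pm x$, and
\begin{equation}\label{rec}
N(N+y)\cF_N=c\sum_{k=1}^NL_{-k}\cF_{N-k}.
\end{equation}
The other equations give $\cF_0\in\cS_{n-1}(y-a)$, because $\delta(y)+\eta+\sigma(y)=\delta(y-a)$.

Iterating, we obtain the {\it signature} $(y_1,\dots,y_n)$ of $\cF$, with $y_1=\pm x$ and $y_{j+1}=\pm(y_j-a)$. The exponents of the lowest term of $\cF$ are congruent to $\sigma(y_j)$. If $\cF$ is an eigenvector of the Euler operator, the eigenvalue is their sum, $\delta(y_n-a)-\delta(x)-n\eta$.

\subsection{Singular vectors}
In this subsection we work in characteristic zero, and $a=-c$ is a variable. Let $\mathcal U$ be the enveloping algebra of the Lie algebra spanned by the $L_{-k}$. Define $v_N(y)\in\mathcal U$ by $v_0=1$ and recursion \eqref{rec}. With $(y)_N=y(y+1)\cdots(y+N-1)$, put
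\[
w_N(y)=N!\,(1+y)_N\,v_N(y),\qquad S_s=w_s(-s),\qquad\Phi_y=z^{\sigma(y)}\sum_{N\ge0}v_N(y)z^N .
\]
The elements $w_N(y)$ have coefficients in $\Z[c,y]$. We put $S_s=1$ for $s\le0$. Let $L_{-k}$ act on $\mathcal U$-valued series in $z$ as $L_{-k}+(k-1)\eta z^{-k}-z^{1-k}\der_z$.

We use the following classical facts, see \cite{BDIZ} and also \cite{BSA,Du}. Identify $\mathcal U$ with the Virasoro Verma module $\mathcal M(x)$ of central charge $13-6c-6/c$ and highest weight $\delta(x)$.
\begin{itemize}
\item For $s\ge1$, $S_s$ is a singular vector in $\mathcal M(s+a)$. Its weight is $\delta(s-a)$.
\item If $y$ is not a negative integer, $\Phi_y$ is the value at the highest vector of a primary field $\mathcal M(y)\to\mathcal M(y-a)$ of weight $\eta$ that satisfies the level two null-vector equation. The value of this field at any singular vector of weight $\delta(x)$ satisfies \eqref{ode}.
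\end{itemize}
Hence the two series $S_s\Phi_{\pm(s+a)}$ satisfy \eqref{ode} with $x=s-a$.

\begin{lem}\label{generic}
For $s\ge1$ we have
\[
S_s\Phi_{s+a}=(a-s+1)_{2s}\,\Phi_{a-s},\qquad S_s\Phi_{-s-a}=z^{\sigma(-s-a)-s}\,O(z^{2s}).
\]
\end{lem}

\begin{proof}
The lowest exponent of a nonzero solution is $\sigma(s-a)$ or $\sigma(a-s)$. Since $\sigma(s-a)=\sigma(-s-a)+s$ and $a$ is a variable, the second formula follows.

Since $\sigma(s+a)-s=\sigma(a-s)$, the series $S_s\Phi_{s+a}$ is a multiple of $\Phi_{a-s}$. The multiple is the scalar by which $S_s$ takes $z^{\sigma(s+a)}$ to $z^{\sigma(s+a)-s}$. To find it, apply $\Phi_y(z_1)$ to the function $z_2^{\sigma(a-y)}$. Equation \eqref{ode} becomes hypergeometric, and the result is
\[
z_1^{\sigma(y)}z_2^{\sigma(a-y)}(1-u)^{c/2}\,{}_2F_1(c,c+y;1+y;u),\qquad u=z_1/z_2 .
\]
Multiply the coefficient of $u^s$ by $s!\,(1+y)_s$ and put $y=-s$. We get $(c)_s(c-s)_s=(a-s+1)_{2s}$.
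\end{proof}

\subsection{Reduction modulo $p$}
Now $a$ is again the integer of Section \ref{s2}, and $S_s$ acts on $\F_p(z)$ as a differential operator.

\begin{lem}\label{transport}
Let $1\le s<p-a$, and let $\cF\in\cS_n(s+a)$ have $y_1=s+a$. Put $N_0=\max(0,s-a)$. Then
\[
S_s\cF=z_1^{m-s+N_0}\Big(\frac{(s+a)!}{|s-a|!}\,S_{s-a}\cF_0+O(z_1)\Big).
\]
\end{lem}

\begin{proof}
Only $\cF_0,\dots,\cF_{N_0}$ matter, so we ignore the terms of higher order. Replace $a$ by $\tilde a=a+\varepsilon$, and put $y=s+\tilde a$. In the orders we need, the denominators in Lemma \ref{generic} are nonzero in $\F_p((\varepsilon))$, so the identities hold over this field.

Put $r=p-s-a$. In the orders $N<r$, the series $\Phi_y\cF_0$ is regular at $\varepsilon=0$ and reduces to $\cF$. If $r\le N_0$, equation \eqref{rec} with $N=r$ says that $w_r(y)\cF_0$ vanishes at $\varepsilon=0$. The denominator of $v_r(y)$ has a simple zero there, and the factors $N(N+y)$ are units for $r<N\le N_0$. So in all cases $\Phi_y\cF_0$ is regular up to order $N_0$.

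The difference between $\cF$ and the reduction of $\Phi_y\cF_0$ starts in order $r$ or later, and satisfies \eqref{rec} with $-y$ in place of $y$. Up to the order we need, it is therefore the reduction of $\Phi_{-y}$ applied to some function. By the second identity of Lemma \ref{generic}, it contributes nothing.

By the first identity, the term of order $N\le N_0$ in $S_s\Phi_y\cF_0$ is
\[
\frac{(\tilde a-s+N+1)_{2s-N}}{N!}\;w_N(\tilde a-s)\,\cF_0 .
\]
At $\varepsilon=0$ it vanishes for $N<N_0$ and has the stated value for $N=N_0$.
\end{proof}

\begin{prop}\label{obstr}
Let $1\le s<p-a$ and $j=\lceil s/a\rceil$. No signature contains the $j+1$ consecutive terms
\[
-s,\quad s+a,\quad s,\quad s-a,\quad\dots,\quad s-(j-2)a .
\]
\end{prop}

\begin{proof}
Passing to lowest coefficients, we may assume that the signature of $\cF$ begins with these terms. Equations \eqref{rec} with $y=-s$ and $N\le s$ give $S_s\cF_0=0$. On the other hand, apply Lemma \ref{transport} successively with the indices $s,s-a,\dots,s-(j-1)a$. All the constants are nonzero modulo $p$, and the last index is at most $a$. Hence $S_s\cF_0\ne0$, a contradiction.
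\end{proof}

\section{The case $p\equiv1\pmod q$}\label{s6}

\subsection{Walls and walks}
Let the assumptions of Theorem \ref{thmB} hold. Then $a=(p-1)/q$. A {\it wall} is a height $V=(t+1)q-1$ with $t\ge0$. All heights below are at most $2n+2q-2$, and $p-2$ is a wall. So the walls that occur have $t<a$. We have
\begin{equation}\label{xs}
x(V)=p-t,\qquad x(V+i)=ia-t\quad(0<i<q),\qquad x(2q-2-H)\equiv-x(H).
\end{equation}

A descent of a $q$-admissible path starts at a height $V+1$ and, unless it ends the path, ends at a wall. If the path ends at a height $\ge q-1$, no descent goes below $q-1$. By \eqref{xs}, such a path is regular.

Let $\cF\in\cS_m(x(H_0))$ be nonzero, with $H_0\ge q-1$. We encode its signature by a {\it walk} $H_0,\dots,H_m$. Put $H_j=H_{j-1}-1$ if $y_j\equiv x(H_{j-1})$ and $H_{j-1}\ne q-1$. Otherwise $y_j\equiv-x(H_{j-1})$, and we put $H_j=H_{j-1}+1$. Then $H_j\ge q-1$ and $y_j-a\equiv\pm x(H_j)$. The walk determines the signature. Call a peak {\it bad} if its height is not divisible by $q$, and call a valley {\it bad} if it is not at a wall.

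\begin{lem}\label{bad}
In a walk, a bad peak cannot be followed by a monotone descent reaching a lower wall. A bad valley cannot be followed by a monotone ascent reaching a wall.
\end{lem}

\begin{proof}
A bad peak has height $V+k$, where $V$ is a wall and $2\le k\le q$. Put $s=(k-1)a-t$. Then $1\le s<p-a$ and $\lceil s/a\rceil=k-1$. The step before the peak and the $k-1$ steps after it give the terms forbidden by Proposition \ref{obstr}.

A bad valley has height $V-k$, where $1\le k\le q-1$. Here $t\ge1$, since the walk stays at heights $\ge q-1$. Put $s=(k-1)a+t$. Then $1\le s<p-a$ and $\lceil s/a\rceil=k$. The step before the valley and the $k$ steps after it again give the forbidden terms.
\end{proof}

\subsection{Paths ending at a wall}

\begin{lem}\label{wall}
Let $V$ be a wall, with $m\le n$, $m+V\le2n$, and $m\equiv V\pmod2$. The leading exponent of every nonzero $F\in\cT(m,V)$ is congruent to $\nu(\gamma)$ for a $q$-admissible path $\gamma$ of length $m$ ending at $V$.
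\end{lem}

\begin{proof}
By \eqref{two} and \eqref{xs}, $\cF\in\cS_m(x(2q-2))$. Consider its walk with $H_0=2q-2$. Since $\sum_j\der_jF=0$, the order of $F$ at $z_1=0$ is divisible by $p$. So $y_1\equiv-a-1\equiv x(2q-2)$, and the first step is down. The Euler eigenvalue gives $x(H_m)\equiv\pm x(V)$, that is, $H_m\equiv V$ or $H_m+V\equiv2q-2\pmod p$. By the bounds on the heights, $H_m=V$.

Suppose that the walk has a bad peak or valley, and take the last one. After it the walk is monotone until it meets a peak or valley that is not bad, or ends at the wall $V$. In either case it reaches a wall, contrary to Lemma \ref{bad}. So no peak or valley is bad.

In particular, the walk begins with a descent from $2q-2$ to $q-1$. Replacing this descent by the ascent from $0$ to $q-1$, we get a $q$-admissible path. By $(*)$, applied to lowest terms, $\dim\cT(m,V)$ is at most the number of such paths.

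On the other hand, the polynomials $F^\gamma$ for these paths lie in $\cT(m,V)$. By Lemma \ref{leadF}, their leading exponents have the distinct classes $\nu(\gamma)$. By $(*)$ there are no other classes.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Since $q\le\mu+1$, Lemma \ref{red}(ii) applies. Let $I\in\Sol$ be nonzero, and let $F=\sum_Jz^JI_J$ have leading exponent $\nu$. By Theorem \ref{thmA} and $(*)$, it is enough to show that $\nu\equiv\nu(\gamma)$ for a $q$-admissible path $\gamma$ ending at $\mu$.

Consider the walk of $\cF^\vee\in\cS_n(x(\mu))$ that starts at $\mu$. We number its heights backwards, as $K_n=\mu,K_{n-1},\dots,K_0$. The Euler eigenvalue gives $x(K_0)\equiv\pm x(0)$, so $K_0=2q-2$. Let $F^{(m)}$ be obtained from $F$ by taking the top coefficients in $z_n,\dots,z_{m+1}$ successively. Then $F^{(m)}\in\cT(m,K_m)$, and the corresponding walk is $K_m,\dots,K_0$. In particular,
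\[
\nu_1+\dots+\nu_m\equiv d(m,K_m)\equiv d(m,2q-2-K_m).
\]

Suppose that the walk meets no wall. Then all $K_j$ lie in $[q,2q-2]$. The heights $\gamma_j=2q-2-K_j$ form a path in $[0,q-2]$ with $\nu\equiv\nu(\gamma)$. This path has $l+\mu-q+1>l$ down steps, and $x(H)\ne p$ at all its heights. By Lemma \ref{lead}, $F_J\ne0$ for some $J$ with $|J|>l$. This contradicts Lemma \ref{red}(ii).

So some $K_m$ is a wall. By Lemma \ref{wall} applied to $F^{(m)}$, the sequence $K_0,\dots,K_m$ is a $q$-admissible path whose initial ascent to $q-1$ has been replaced by the descent from $2q-2$ to $q-1$.

Suppose that $K_0,\dots,K_n$ has a bad peak or valley, and take the one with the smallest index. This index exceeds $q-1$. Read in the direction of decreasing indices, the walk continues monotonically from this point to a peak or valley that is not bad. So it reaches a wall, contrary to Lemma \ref{bad}.

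Hence no peak or valley is bad. Replacing the initial descent by an ascent gives the required path $\gamma$. Theorem \ref{thmB} is proved. \qed

\subsection{Proof of Corollary \ref{corC}}
Add to a $q$-admissible path an initial step from $-1$ to $0$. The path splits uniquely into pieces that join heights $\equiv-1\pmod q$. A piece is either an ascent of length $q$, or an up step followed by a descent of length $\beta q+1$ with $\beta\ge0$. These pieces change $(H+1)/q$ by $1$ and by $-\beta$, respectively. So the paths correspond to the words in such pieces whose partial sums are all positive and whose total is $g$.

Suppose that there are $u$ pieces of the second kind, with $\sum\beta=b$. Then $l=u+qb$, and there are $g+b$ pieces of the first kind. Without the positivity condition, the number of words is $\binom{g+b+u}{u}\binom{b+u-1}{b}$. By the cycle lemma \cite{DM}, the proportion of those with positive partial sums is $g/(g+b+u)$. This proves \eqref{count}.

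By Lemma \ref{hypr}, the $p$-hypergeometric solutions account for the term with $b=0$. A term with $b>0$ occurs exactly when $l>q$. \qed

\end{document}
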